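\documentclass[oneside,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\W}{\mathcal W}
\newcommand{\EE}{\mathcal E}
\newcommand{\DD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\let\phi\varphi
\let\Re\relax
\DeclareMathOperator{\Re}{Re}
\title[]{Multi-particle Schr\"odinger operators with critical subsystems and why Efimov's law cannot hold in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the discrete spectrum of $N$-body Schr\"odinger operators with short-range interactions, allowing virtual levels in all subsystems. For particles in the plane, with any $N$, any masses and any mixture of bosons and fermions, we prove that the number of eigenvalues lying more than $z$ below the essential spectrum is $o(|\ln z|)$. Hence Efimov's geometric law never occurs in dimension two. The bound is quantitative and gives a general criterion for the finiteness of the discrete spectrum. In dimension three we prove the bound $O(|\ln z|^{N-k})$, where $k$ is the size of the smallest resonant subsystem. In particular, eigenfunctions at the thresholds of subsystems never cause an Efimov effect by themselves.
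\end{abstract}

\section{Introduction}

Three particles in $\R^3$ with short-range interactions can have infinitely many bound states although no two of them bind. This was predicted by V.~Efimov \cite{Ef} and proved by D.~R.~Yafaev \cite{Ya} for systems in which at least two pairs have a zero-energy resonance. Let $\nu(z)$ be the number of eigenvalues lying more than $z>0$ below the essential spectrum. A.~V.~Sobolev \cite{So} showed that in this situation
\begin{equation}\label{law}
\nu(z)\sim a|\ln z|\qquad\text{as } z\to0,\qquad a>0.
\end{equation}
We call \eqref{law} Efimov's law. It describes a geometric accumulation of eigenvalues and reflects the scale invariance of the system at low energy.

Much of the later work asks in which other systems this can happen. R.~D.~Amado and F.~C.~Greenwood \cite{AG} argued that it does not happen for $N\ge4$ bosons in dimension three. Theorems of this kind were proved by D.~K.~Gridnev \cite{Gr1} and, by a variational method, by S.~Barth, A.~Bitter and S.~Vugalter \cite{BBV1,BBV2}, who also treated dimensions one and two. They rest on a principle found for three particles by S.~Vugalter and G.~Zhislin \cite{VZ}: a virtual level which is an eigenfunction does not produce the effect. All these $N$-body theorems assume that subsystems of at most $N-2$ particles have no virtual levels. Another theorem of Vugalter and Zhislin, reproved in \cite{Gr1}, admits such levels if each of them lies within one of two fixed clusters. Without a restriction of this type the Hamiltonian of a cluster no longer controls a fraction of its kinetic energy, and localization errors cannot be absorbed.

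In dimension two, critical subsystems do create bound states. Three bosons have only finitely many \cite{BT,BBV2}. Three fermions with a $p$-wave resonance have infinitely many, with $\nu(z)$ of order $\ln|\ln z|$; this is the super Efimov effect of Y.~Nishida, S.~Moroz and D.~T.~Son \cite{NMS}, proved in \cite{Gr2}. For four bosons with resonant three-body forces Nishida \cite{Ni} predicted the faster growth $|\ln z|^{1/2}$, and J.~Rau and M.~R.~Schulz \cite{RS} recently proved that the discrete spectrum can indeed be infinite. It is therefore natural to ask whether some planar system, with more particles and more resonances, reaches \eqref{law}.

We show that none does. For every number of particles, all masses, all mixtures of bosons and fermions, and all pair or many-body potentials of order $o(|x|^{-2})$, we prove that in dimension two
\[
\nu(z)=o(|\ln z|).
\]
No assumption is made on the subsystems, and the essential spectrum may begin below zero. The estimate comes with a rate which is determined by the decay of the virtual levels. It has the order predicted in \cite{Ni} for Nishida's system, and it gives finiteness unless some virtual level is on the border of square integrability. In dimension three the same method extends the principle of Vugalter and Zhislin to all $N$, with threshold eigenfunctions allowed in subsystems of every size. If resonances are present, it gives the bound $\nu(z)=O(|\ln z|^{N-2})$. We know of no earlier bound of logarithmic type which holds for all $N$ without conditions on the subsystems.

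Instead of absorbing localization errors, we identify the limit of each cluster Hamiltonian at large distances, by induction on the number of particles. In the plane this limit always describes freely moving clusters, for two reasons. First, homogeneous harmonic functions in even dimensions have integer degree, so that a virtual level is either almost square integrable or as extended as a constant function on $\R^2$. Second, a point interaction in $\R^2$ always binds, and therefore cannot arise from a non-negative operator. For two and three particles both facts are familiar, see \cite{NFJG}. The weighted estimate in the induction follows the theory of elliptic operators on manifolds with ends \cite{LM}, with a proof by rescaling as in \cite{PR}. Our notion of convergence is of the type studied in \cite{KS}, and the final counting argument is a discrete version of Calogero's bound \cite{Ca}.

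Section 2 contains the notation and the theorem on the low-energy limit. In Section 3 we prove the bound in dimension two, and in Section 4 the bound in dimension three. Two elementary lemmas are collected in the Appendix.

\section{Virtual levels and the low-energy limit of $N$-body Schr\"odinger operators}

\subsection*{Clusters and cluster Hamiltonians}
Consider $N\ge2$ particles with masses $m_i>0$ in dimension $n\in\{2,3\}$. A cluster is a non-empty set $C\subseteq\{1,\dots,N\}$. Its configuration space is
\[
X_0[C]=\Big\{x\in(\R^n)^C:\ \sum_{i\in C}m_ix_i=0\Big\}
\]
with the scalar product $\sum m_i\,x_i\cdot y_i$, to which all norms and derivatives refer. For a partition $Z$ of $C$ into $|Z|$ clusters let $X_c(Z)$ be the subspace on which $x_i=x_j$ whenever $i$ and $j$ belong to the same cluster. It has dimension $n(|Z|-1)$ and orthogonal complement $\bigoplus_{A\in Z}X_0[A]$. Accordingly we write $x=(q,\xi)$ with $q=(q_A)_{A\in Z}$ and $\xi\in X_c(Z)$.

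To each cluster $S$ with $|S|\ge2$ belongs a real potential $V_S$ on $X_0[S]$, that is, a function of the relative positions of the particles in $S$. We assume that each $V_S$ is form-bounded with respect to $-\Delta$ with relative bound zero, and that
\begin{equation}\label{decay}
\tau(R):=\max_S\ \sup_{|x|\ge R}|x|^2|V_S(x)|\longrightarrow0\qquad\text{as }R\to\infty.
\end{equation}
Pair interactions correspond to $V_S=0$ for $|S|>2$. We set $H[C]=-\Delta+\sum_{S\subseteq C}V_S$.

The particles are divided into species, each bosonic or fermionic. The masses and the family $(V_S)$ are invariant under permutations which preserve the species, and $G[C]$ denotes the group of such permutations of $C$. A function \emph{has symmetry $\sigma$} if it is symmetric in each bosonic and antisymmetric in each fermionic species. Such functions form a subspace $\HH[C]\subseteq L^2(X_0[C])$. This covers distinguishable particles, and also spin if the forces do not depend on it. For $|C|=1$ we have $\HH[C]=\mathbb C$ and $H[C]=0$.

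Let $E[C]$ be the bottom of the spectrum of $H[C]$ on $\HH[C]$, and put
\[
E(Z)=\sum_{A\in Z}E[A],\qquad \Sigma[C]=\min_{|Z|\ge2}E(Z).
\]
By the HVZ theorem \cite{HS} the essential spectrum of $H[C]$ on $\HH[C]$ is $[\Sigma[C],\infty)$, so $E[C]\le\Sigma[C]$. For the whole system we write $H$, $\HH$ and $\Sigma$. The function $\nu(z)$ counts the eigenvalues of $H$ on $\HH$ below $\Sigma-z$, with multiplicity.

We denote an operator and its form by the same letter and write $Q[\psi]=Q(\psi,\psi)$. For a Schr\"odinger operator $Q$ and a real Lipschitz cutoff $\chi$ we have the localization formula
\begin{equation}\label{ims}
Q[\chi\psi]=\Re Q(\chi^2\psi,\psi)+\int|\nabla\chi|^2|\psi|^2\,\mathrm dx.
\end{equation}
The letters $K$ and $c$ stand for positive constants which may change from line to line.

\subsection*{Virtual levels}
Let $B(R)=\{|x|<R\}$ and $D(R)=\{R<|x|<2R\}$. We write $\|\psi\|_M$ for the norm in $L^2(M)$ and set
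\[
\|\psi\|_{(a)}=\|\psi\|_{B(1)}+\sup_{R\ge1}R^{-a}\|\psi\|_{D(R)},\qquad \delta=\frac{n-1}2.
\]

\begin{df}
For $|C|\ge2$ let $\W[C]$ be the space of solutions $\phi\in H^1_{\rm loc}(X_0[C])$ of $H[C]\phi=E[C]\phi$ which have symmetry $\sigma$ and satisfy $\|\phi\|_{(\delta)}<\infty$. For $|C|=1$ let $\W[C]=\mathbb C$. In dimension $n=3$ we call $C$ \emph{resonant} if $\W[C]\not\subseteq L^2$. A cluster is \emph{regular} if $n=2$, or if $n=3$ and neither the cluster nor any of its subclusters is resonant.
\end{df}

The space $\W[C]$ contains all ground states of $H[C]$, including those at the threshold. For a pair in dimension three it also contains the usual resonance, which decays as $|x|^{-1}$. For a pair in dimension two it contains the $p$-wave resonances, but not the $s$-wave resonance, which tends to a constant. We shall prove that regular clusters satisfy
\begin{equation}\label{conc}
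\dim\W[C]<\infty,\qquad g_C(R):=\sup_{0\ne\phi\in\W[C]}\frac{\|\phi\|_{D(R)}}{\|\phi\|_{B(R)}}\longrightarrow0\quad\text{as }R\to\infty,
\end{equation}
where the supremum over the empty set is zero.

\subsection*{Channels}
Let $U_\eps$ be the unitary dilation $(U_\eps\psi)(x)=\eps^{-\dim X_0[C]/2}\psi(x/\eps)$. Define
\[
h^\eps_C=\eps^{-2}U_\eps\big(H[C]-E[C]\big)U_\eps^{-1},\qquad T^\eps_C=h^\eps_C+|x|^2.
\]
Both operators are non-negative on $\HH[C]$, and $T^\eps_C$ has compact resolvent. Fix a smooth radial function $0\le\chi_0\le1$ which equals one on $B(1)$ and is supported in $B(2)$.

Suppose that a cluster $A$ with $|A|\ge2$ satisfies \eqref{conc}. Let
\[
\rho=\rho_A(\eps)=\max\Big\{\eps^{1/2},\ \sup_{R\ge\eps^{-1/2}}g_A(R)^{1/2}\Big\}.
\]
Then $\rho\to0$ as $\eps\to0$, and $g_A(R)\le\rho^2$ for $R\ge\rho/\eps$. For small $\eps$ the space $\{\chi_0(\cdot/\rho)U_\eps\phi:\phi\in\W[A]\}$ has the same dimension as $\W[A]$. We choose an orthonormal basis $(\phi^\eps_{A,i})_i$ of it. For $|A|=1$ we take $\phi^\eps_{A,1}=1$. By \eqref{ims} we have $h_A^\eps[\phi^\eps_{A,i}]\le K\rho^2$. Moreover, for fixed $r$ the set $B(r)\setminus B(\rho)$ is covered by $O(|\ln\rho|)$ dyadic shells. Hence
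\begin{equation}\label{cut}
h_A^\eps[\phi_{A,i}^\eps]\to0,\qquad \|U_\eps\phi\|_{B(r)\setminus B(\rho)}=o(1)\,\|U_\eps\phi\|_{B(\rho)}\quad\text{uniformly in }\phi\in\W[A].
\end{equation}

Now fix a cluster $C$ and an energy $E\in\{E[C],\Sigma[C]\}$. A \emph{channel} $\alpha$ consists of a partition $Z=Z(\alpha)$ of $C$ with $E(Z)=E$ and of an index $1\le i_A\le\dim\W[A]$ for each $A\in Z$. It is \emph{proper} if $|Z|\ge2$. We put $X_\alpha=X_c(Z)$ and
\[
\Phi^\eps_\alpha(q)=\prod_{A\in Z}\phi^\eps_{A,i_A}(q_A),\qquad (J^\eps_\alpha v)(q,\xi)=\Phi_\alpha^\eps(q)v(\xi),\qquad v\in L^2(X_\alpha),
\]
with $L^2(\{0\})=\mathbb C$. For $u=(u_\alpha)\in\bigoplus_\alpha L^2(X_\alpha)$ let $J^\eps u=\sum_\alpha J_\alpha^\eps u_\alpha$. A function $f$ on $X_0[C]$ acts on $u$ by multiplying $u_\alpha$ with the restriction of $f$ to $X_\alpha$. The supports of the $\Phi^\eps_\alpha$ shrink to a point, and different partitions have different subspaces $X_c(Z)$. Therefore
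\begin{equation}\label{J}
\langle J^\eps u,J^\eps u'\rangle\to\langle u,u'\rangle,\qquad \|fJ^\eps u-J^\eps(fu)\|\to0,
\end{equation}
whenever $f$ is bounded and is continuous at almost every point of each $X_\alpha$.

Given a sequence $\eps_k\to0$, we say that $\psi_k$ \emph{converges to} $u$ if $\|\psi_k-J^{\eps_k}u\|\to0$. It converges \emph{locally} in an open set $\Omega$ if $f\psi_k$ converges to $fu$ for all $f\in C_c(\Omega)$. We usually omit the index of $\eps_k$. For $E=E[C]$ let $T_C$ be the direct sum over all channels of the harmonic oscillators $-\Delta+|\xi|^2$ in $L^2(X_\alpha)$; if $X_\alpha=\{0\}$, the summand is zero.

\begin{thm}\label{limit}
Let $C$ be a regular cluster. Then the following assertions hold.
\begin{enumerate}
\item[\textbf{(i)}] $C$ satisfies \eqref{conc}.
\item[\textbf{(ii)}] Let $\eps_k\to0$ and let $\psi_k\in\HH[C]$ be normalized eigenfunctions of $T^{\eps_k}_C$ with bounded eigenvalues $\lambda_k$. Then, along a subsequence, $\lambda_k\to\lambda$ and $\psi_k$ converges to an eigenfunction $u$ of $T_C$ with eigenvalue $\lambda$.
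\end{enumerate}
\end{thm}

\begin{rem}
\begin{enumerate}
\item[\textbf{(i)}] In dimension two the theorem applies to every cluster. Assertion \textbf{(i)} implies $\|\phi\|_{B(R)}=O(R^a)$ for all $\phi\in\W[C]$ and all $a>0$. Thus $\phi$ is square-integrable or only just fails to be so.
\item[\textbf{(ii)}] The operator $T_C^\eps$ is unitarily equivalent to $\omega^{-1}(H[C]-E[C]+\omega^2|x|^2)$ with $\omega=\eps^2$. For $n=2$ the eigenvalues of $T_C$ are even integers. Since the eigenvalues of $T_C^\eps$ are continuous in $\eps$, each of them tends to an even integer or to infinity. A planar system in a weak trap therefore has the spectrum of free clusters, however its interactions are tuned.
\end{enumerate}
\end{rem}

\subsection*{Proof of Theorem \ref{limit}}
We use induction on $|C|$. The case $|C|=1$ is trivial. In Lemmas \ref{local}--\ref{eigen} we assume that $|C|\ge2$ and that both assertions hold for all proper subclusters of $C$.

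For $E\in\{E[C],\Sigma[C]\}$ let $Q^\eps=\eps^{-2}U_\eps(H[C]-E)U_\eps^{-1}$. For a partition $Z$ let
\[
Q_Z^\eps=\sum_{A\in Z}h_A^\eps-\Delta_\xi,\qquad \HH(Z)=\bigotimes_{A\in Z}\HH[A]\otimes L^2(X_c(Z)).
\]
Every term of $Q^\eps_Z$ is non-negative on $\HH(Z)$. A compact set is \emph{$Z$-separated} if at each of its points particles from different clusters of $Z$ have different positions. If $w$ or $w'$ is supported in such a set, then \eqref{decay} gives
\begin{equation}\label{sep}
Q^\eps(w,w')=Q^\eps_Z(w,w')+\eps^{-2}\big(E(Z)-E\big)\langle w,w'\rangle+O\big(\tau(c/\eps)\big)\|w\|\|w'\|,
\end{equation}
with constants depending only on the set.

A smooth real function $\chi$ is \emph{adapted} to $Z$ if its support is $Z$-separated and if it is invariant under $\prod_{A\in Z}G[A]$. Multiplication by $\chi$ then maps functions of symmetry $\sigma$ into $\HH(Z)$. Each point $x\ne0$ determines a partition $Z(x)$ with $|Z(x)|\ge2$, whose clusters are the groups of coinciding particles. A cutoff of small support which is radial about $x$ is adapted to $Z(x)$.

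\begin{lem}\label{local}
Let $\eps_k\to0$ and let the functions $\psi_k$ have symmetry $\sigma$.
\begin{enumerate}
\item[\textbf{(i)}] Let $\chi$ be adapted to $Z$ with $|Z|\ge2$. If $\|\chi\psi_k\|$ and $Q^\eps[\chi\psi_k]$ are bounded from above, then a subsequence of $\chi\psi_k$ converges to some $u$. Only proper channels occur in $u$, and $u_\alpha\in H^1(X_\alpha)$.
\item[\textbf{(ii)}] Let $\Omega$ be an open $G[C]$-invariant set with $0\notin\Omega$. Suppose that $\psi_k\in H^1_{\rm loc}(\Omega)$ solves $Q^\eps\psi_k=F_k$ in $\Omega$, and that $\psi_k$ and $F_k$ are bounded in $L^2_{\rm loc}(\Omega)$. Then a subsequence converges locally in $\Omega$ to some $u$. If $F_k$ converges locally to $f$, then $-\Delta u_\alpha=f_\alpha$ in $\Omega\cap X_\alpha$ for each proper channel.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{(i)} If $E(Z)>E$, then \eqref{sep} shows that $\|\chi\psi_k\|\to0$. If $E(Z)=E$, it shows that $T_Z^\eps[\chi\psi_k]$ is bounded, where
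\begin{equation}\label{TZ}
T_Z^\eps=Q_Z^\eps+|x|^2=\sum_{A\in Z}T_A^\eps+\big(-\Delta_\xi+|\xi|^2\big)\qquad\text{on }\HH(Z).
\end{equation}
This operator has an eigenbasis consisting of products of eigenfunctions of its summands. A choice of one channel of energy $E[A]$ for each $A\in Z$ is the same as a channel of $C$ whose partition refines $Z$. By the induction hypothesis, every sequence of basis vectors with bounded eigenvalues thus has a subsequence converging to an eigenfunction of the sum of the oscillators in these channels. Lemma \ref{A2} gives the assertion.

\textbf{(ii)} By \eqref{ims}, $Q^\eps[\chi\psi_k]$ is bounded for every adapted $\chi$ with support in $\Omega$. Part \textbf{(i)}, a diagonal argument and \eqref{J} give a local limit $u$ with $u_\alpha\in H^1_{\rm loc}(\Omega\cap X_\alpha)$.

Let $Z=Z(\alpha)$ and let $x\in\Omega\cap X_\alpha$ satisfy $Z(x)=Z$. Take $v\in C_c^\infty(X_\alpha)$ supported close to $x$, and an adapted cutoff $\chi$ which equals one near the support of $v$. For small $\eps$, \eqref{sep} yields
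\[
\langle J^\eps_\alpha v,F_k\rangle=Q^\eps(J^\eps_\alpha v,\chi\psi_k)=\sum_{A\in Z}h_A^\eps(J^\eps_\alpha v,\chi\psi_k)+\langle J^\eps_\alpha(-\Delta v),\chi\psi_k\rangle+o(1).
\]
We have $h_A^\eps[J^\eps_\alpha v]\to0$ by \eqref{cut}, while $h_A^\eps[\chi\psi_k]\le Q_Z^\eps[\chi\psi_k]$ is bounded. By the Cauchy--Schwarz inequality for the non-negative forms $h^\eps_A$ the sum tends to zero. Hence $\langle v,f_\alpha\rangle=\langle-\Delta v,u_\alpha\rangle$.

The points of $X_\alpha$ with $Z(x)\ne Z$ form a finite union of subspaces of codimension $n\ge2$. This set has $H^1$-capacity zero. Since $u_\alpha\in H^1_{\rm loc}$, the equation holds across it.
\end{proof}

In the rest of this section $E=E[C]$, and we write $h=H[C]-E[C]$.

\begin{lem}\label{weighted}
The space $\W[C]$ is finite-dimensional. There is a constant $K$ such that for every $\psi\in H^1_{\rm loc}$ of symmetry $\sigma$ with $\|\psi\|_{(\delta)}+\|h\psi\|_{(\delta-2)}<\infty$ one can find $\phi\in\W[C]$ with
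\begin{equation}\label{fred}
\|\psi-\phi\|_{(\delta)}\le K\|h\psi\|_{(\delta-2)}.
\end{equation}
\end{lem}

\begin{proof}
We first show that for some $R_0$ all such $\psi$ satisfy
\begin{equation}\label{semi}
\|\psi\|_{(\delta)}\le K\big(\|h\psi\|_{(\delta-2)}+\|\psi\|_{B(R_0)}\big).
\end{equation}
Otherwise there are $\psi_k$ with $\|\psi_k\|_{(\delta)}=1$ and $\|h\psi_k\|_{(\delta-2)}+\|\psi_k\|_{B(k)}\le1/k$. Choose $R_k\to\infty$ with $\|\psi_k\|_{D(R_k)}\ge R_k^\delta/2$. Put $\eps=1/R_k$ and $\tilde\psi_k=\eps^\delta U_\eps\psi_k$. For $R\ge\eps$ we have
\[
\|\tilde\psi_k\|_{D(R)}\le R^\delta,\qquad \|h^\eps_C\tilde\psi_k\|_{D(R)}\le R^{\delta-2}/k,\qquad \|\tilde\psi_k\|_{D(1)}\ge\tfrac12.
\]
By Lemma \ref{local} a subsequence converges locally in $X_0[C]\setminus\{0\}$ to some $u\neq0$. Its components are harmonic on $X_\alpha\setminus\{0\}$, and $\|u\|_{D(R)}\le R^\delta$ for all $R>0$. This contradicts Lemma \ref{A1}\,\textbf{(i)} and proves \eqref{semi}.

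By \eqref{ims} and the form bound on the potentials, a sequence for which $\psi_k$ and $h\psi_k$ are bounded in $L^2_{\rm loc}$ is bounded in $H^1_{\rm loc}$, hence precompact in $L^2_{\rm loc}$. Together with \eqref{semi} this shows that the unit ball of $\W[C]$ is compact. So $\W[C]$ is finite-dimensional.

Let $\phi$ be the orthogonal projection of $\psi$ onto $\W[C]$ in $L^2(B(R_0))$. If \eqref{fred} failed, there would be functions $w_k$ orthogonal to $\W[C]$ in this space with $\|w_k\|_{(\delta)}=1$ and $\|hw_k\|_{(\delta-2)}\to0$. Every limit of $(w_k)$ in $L^2_{\rm loc}$ belongs to $\W[C]$ and is orthogonal to it, hence vanishes. This contradicts \eqref{semi}.
\end{proof}

\begin{lem}\label{concl}
If $C$ is regular, then $g_C(R)\to0$.
\end{lem}

\begin{proof}
For $n=3$ this is clear, because $\W[C]$ is a finite-dimensional subspace of $L^2$. Let $n=2$. Suppose that $R_k\to\infty$ and that $\phi_k\in\W[C]$ satisfy $\|\phi_k\|_{B(R_k)}=1$ and $\|\phi_k\|_{D(R_k)}\ge c$. Then
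\[
s_k:=\sup_{R\ge R_k}(R_k/R)^{1/2}\|\phi_k\|_{D(R)}\in[c,\infty).
\]
Choose $R_k'\ge R_k$ at which at least half of this supremum is attained. Put $r_k=R_k/R_k'\le1$, $\eps=1/R_k'$ and $\psi_k=s_k^{-1}r_k^{1/2}U_\eps\phi_k$. Then
\[
\|\psi_k\|_{D(R)}\le R^{1/2}\quad(R\ge r_k),\qquad \|\psi_k\|_{D(1)}\ge\tfrac12,\qquad\|\psi_k\|_{B(r_k)}\le c^{-1}.
\]
In particular $\|\psi_k\|_{B(1)}$ is bounded. Lemma \ref{local} gives a non-zero limit whose components are harmonic off the origin, square-integrable near it, and satisfy $\|u_\alpha\|_{D(R)}\le R^{1/2}$ for $R\ge1$. This contradicts Lemma \ref{A1}\,\textbf{(ii)}.
\end{proof}

Assertion \textbf{(i)} is proved, so the channels with $Z(\alpha)=\{C\}$ are now defined as well.

\begin{lem}\label{eigen}
If $C$ is regular, then assertion \textbf{(ii)} of Theorem \ref{limit} holds.
\end{lem}

\begin{proof}
We may assume $\lambda_k\to\lambda$. We have $h_C^\eps\psi_k=F_k:=(\lambda_k-|x|^2)\psi_k$ and $h^\eps_C[\psi_k]\le\lambda_k$.

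\emph{Step 1: convergence.} Apply \eqref{ims} with $\chi=\exp(\min\{|x|,M\})$, as in Agmon's method \cite{Ag}. Since $h^\eps_C\ge0$, we get $\int\chi^2(|x|^2-\lambda_k-1)|\psi_k|^2\,\mathrm dx\le0$. Letting $M\to\infty$ gives
\begin{equation}\label{agmon}
\|e^{|x|}\psi_k\|\le K.
\end{equation}
Consequently
\[
\|hU_\eps^{-1}\psi_k\|_{(\delta-2)}\le\eps^2\|F_k\|+\eps^\delta\sup_{r>0}r^{2-\delta}\|F_k\|_{D(r)}\le K\eps^\delta.
\]
By Lemma \ref{weighted} there are $\phi_k\in\W[C]$ with
\[
\|\psi_k-U_\eps\phi_k\|_{B(r)}\le Kr^\delta\qquad\text{for } r\ge\eps.
\]
In particular $U_\eps\phi_k$ is bounded in $L^2(B(1))$. Let $\psi_k^0=\chi_0(\cdot/\rho_C)U_\eps\phi_k$. This is a linear combination of the $\phi^\eps_{C,i}$ with bounded coefficients. So a subsequence converges to some $u^0$ in the channels with $Z(\alpha)=\{C\}$. By \eqref{cut},
\[
\|\psi_k-\psi_k^0\|_{B(r)}\le Kr^\delta+o(1)\qquad\text{for each fixed }r\le1.
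\]
By Lemma \ref{local} we may assume that $\psi_k$ converges locally off the origin to some $u'$ in the proper channels. The last estimate and \eqref{agmon} show that $\psi_k$ converges to $u=u^0+u'$, that $e^{|x|}u$ is square-integrable, and that
\begin{equation}\label{small}
\|u'\|_{B(r)}\le Kr^\delta\qquad(r\le1).
\end{equation}
Moreover, $F_k$ converges to $f=(\lambda-|x|^2)u$.

\emph{Step 2: the channels with $Z(\alpha)=\{C\}$.} By \eqref{cut} and the Cauchy--Schwarz inequality,
\[
\lambda_k\langle\phi^\eps_{C,i},\psi_k\rangle=h_C^\eps(\phi^\eps_{C,i},\psi_k)+\langle|x|^2\phi^\eps_{C,i},\psi_k\rangle\longrightarrow0.
\]
Hence $\lambda u^0=0$, which is the eigenvalue equation in these channels.

\emph{Step 3: the proper channels.} Let $d=\dim X_\alpha$. By Lemma \ref{local} the distribution $-\Delta u_\alpha-f_\alpha\in H^{-2}(X_\alpha)$ is supported at the origin. It therefore vanishes if $d\ge4$, and it equals $b$ times the Dirac measure if $d\in\{2,3\}$. It remains to show that $b=0$.

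If $d=3$, then $n=3$ and $\delta=1$. The function $u_\alpha-b(4\pi|\xi|)^{-1}$ belongs to $H^2_{\rm loc}$ and is thus bounded near the origin. As $\||\xi|^{-1}\|_{B(r)}$ is of order $r^{1/2}$, estimate \eqref{small} forces $b=0$.

If $d=2$, then $n=2$ and $Z=Z(\alpha)$ has two clusters. Since $f_\alpha\in L^1$ and $u_\alpha\in L^2$, the Fourier transform of the equation near zero momentum gives $b=-\int f_\alpha\,\mathrm d\xi$. Let $v\in C_c^\infty(X_\alpha\setminus\{0\})$ and let $P$ be the projection onto $\HH[C]$. The function $PJ_\alpha^\eps v$ is the average over $g\in G[C]$ of the functions $\pm gJ^\eps_\alpha v\in\HH(gZ)$. These have $gZ$-separated supports, and
\[
Q^\eps_{gZ}[gJ^\eps_\alpha v]=\|\nabla v\|^2+o(1)
\]
by \eqref{cut}. The spaces $X_c(Z')$ of different two-cluster partitions meet only at the origin. Thus terms with different $gZ$ have disjoint supports for small $\eps$. Formula \eqref{sep} and the triangle inequality for the non-negative forms $Q^\eps_{gZ}$ now give $h_C^\eps[PJ_\alpha^\eps v]\le\|\nabla v\|^2+o(1)$. Using once more that $h^\eps_C\ge0$ on $\HH[C]$, we obtain
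\[
|\langle v,f_\alpha\rangle|=\lim_{k\to\infty}|h_C^\eps(PJ^\eps_\alpha v,\psi_k)|\le\lambda^{1/2}\|\nabla v\|.
\]
In the plane there are such functions $v$ with $0\le v\le1$ which tend to one at every $\xi\neq0$ while $\|\nabla v\|\to0$. Hence $\int f_\alpha\,\mathrm d\xi=0$, and $b=0$.

In all cases $u_\alpha\in H^2(X_\alpha)$ and $(-\Delta+|\xi|^2)u_\alpha=\lambda u_\alpha$. Finally, $\|u\|=1$ by \eqref{J}.
\end{proof}

This completes the induction and the proof of Theorem \ref{limit}.\qed

\section{Absence of Efimov's law in dimension two}

For $n=2$ we measure the decay of the potentials and of the virtual levels by
\[
\beta(R)=\tau(R)+\max_{1<|C|<N}\ \sup_{\phi\in\W[C]}\frac{\||x|\phi\|^2_{B(R)}}{R^2\|\phi\|_{B(R)}^2},\qquad
\gamma(t)=\min\Big\{1,\ \sup_{R\ge e^t}\beta(R)^{1/2}\Big\}.
\]
The supremum is taken over those $\phi$ which do not vanish on $B(R)$, and an empty maximum or supremum is zero. The function $\gamma$ is non-increasing. The main result of the paper is the following.

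\begin{thm}\label{plane}
Consider any system of $N\ge2$ particles in dimension $n=2$ as in Section 2. Then $\gamma(t)\to0$ as $t\to\infty$, and there is a constant $K$ such that
\begin{equation}\label{main}
\nu(z)\le K\Big(1+\int_0^{|\ln z|}\gamma(t)\,\mathrm dt\Big)\qquad\text{for }0<z<1.
\end{equation}
In particular, $\nu(z)=o(|\ln z|)$ as $z\to0$.
\end{thm}

\begin{cor}\label{finite}
Let $n=2$. Assume that for some $a>0$ we have $V_S(x)=O(|x|^{-2-a})$ at infinity for all $S$, and $|x|^a\phi\in L^2$ for all $\phi\in\W[C]$ with $1<|C|<N$. Then the discrete spectrum of $H$ is finite.
\end{cor}

Indeed, under these assumptions $\gamma$ decays exponentially.

\begin{rem}
\begin{enumerate}
\item[\textbf{(i)}] If $H$ has infinitely many eigenvalues $\Sigma-z_1\le\Sigma-z_2\le\dots$ below $\Sigma$, then $z_k^{1/k}\to0$. No planar system has a geometric sequence of bound states.
\item[\textbf{(ii)}] Corollary \ref{finite} admits threshold eigenfunctions in clusters of all sizes, as well as any number of $s$-wave resonances of pairs.
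\item[\textbf{(iii)}] For four bosons with compactly supported three-body potentials, the elements of $\W[C]$ with $|C|=3$ are harmonic outside a ball in $\R^4$ and decay at least as $|x|^{-2}$. Then $\gamma(t)=O(t^{-1/2})$ and $\nu(z)=O(|\ln z|^{1/2})$, which is the order predicted in \cite{Ni}.
\item[\textbf{(iv)}] Under \eqref{decay} the bound $o(|\ln z|)$ cannot be improved. Take $N=2$ and $V=-\eta(\ln|x|)^2|x|^{-2}$ at infinity, where $\eta(t)\ge t^{-1/2}$ decreases to zero arbitrarily slowly. Radial trial functions give $\nu(z)\ge c|\ln z|\,\eta(|\ln z|)$. We do not determine the fastest possible growth for potentials of finite range.
\end{enumerate}
\end{rem}

\subsection*{Localization to annuli}
This subsection applies to $n\in\{2,3\}$, to any cluster $C$ with $|C|\ge2$ and to $E\in\{E[C],\Sigma[C]\}$. Let $\theta(t)=\cos(\pi t/2)$ for $|t|\le1$ and $\theta(t)=0$ otherwise. Put
\[
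\theta_j(x)=\theta(\ln|x|-j),\qquad\mu=\frac{\pi^2}4,\qquad \|w\|_*=\||x|^{-1}w\|,\qquad L^\eps[w]=Q^\eps[w]-\mu\|w\|_*^2.
\]
For $\eps=1$ we omit the superscript. We have $\sum_{j\in\mathbb Z}\theta_j^2=1$ and $\sum_{j\in\mathbb Z}|\nabla\theta_j|^2=\mu|x|^{-2}$. Given $j_0\ge0$, let $\theta_{\rm in}$ equal one on $B(e^{j_0})$ and $\theta_{j_0}$ elsewhere. Then \eqref{ims} gives, for $\psi\in H^1$,
\begin{equation}\label{radial}
Q[\psi]\ge\big(Q[\theta_{\rm in}\psi]-\mu\|\theta_{\rm in}\psi\|^2\big)+\sum_{j>j_0}L[\theta_j\psi].
\end{equation}
On a ball the Dirichlet operator has compact resolvent. Hence the first term is non-negative under finitely many linear conditions on $\psi$. The other terms can be rescaled to the annulus $\Omega=\{e^{-1}<|x|<e\}$: for $\eps=e^{-j}$,
\[
L[\theta_j\psi]=\eps^2L^\eps[U_\eps\theta_j\psi],\qquad\|\theta_j\psi\|_*=\eps\|U_\eps\theta_j\psi\|_*.
\]

Let $\DD=\HH[C]\cap H^1_0(\Omega)$. Take a finite $G[C]$-invariant family of small radial cutoffs, centered at points of $\overline\Omega$, which have no common zero in $\overline\Omega$. Dividing near $\overline\Omega$ by the square root of the sum of their squares, we get cutoffs $\chi_i$, adapted to partitions $Z_i$ with $|Z_i|\ge2$, such that $\sum\chi_i^2=1$ on $\overline\Omega$. By \eqref{ims} and \eqref{sep}, for $w\in\DD$ and small $\eps$,
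\begin{equation}\label{angular}
Q^\eps[w]\ge\sum_iQ^\eps[\chi_iw]-K\|w\|^2,\qquad Q^\eps[\chi_iw]\ge Q^\eps_{Z_i}[\chi_iw]-\|\chi_iw\|^2.
\end{equation}
In particular $Q^\eps\ge-K$ on $\DD$.

\begin{lem}\label{annulus}
Let all proper subclusters of $C$ be regular. Let $\eps_k\to0$ and $w_k\in\DD$, with $\|w_k\|_*=1$ and $L^\eps[w_k]$ bounded from above. Then a subsequence converges to some $u$ with $u_\alpha\in H^1_0(\Omega\cap X_\alpha)$, $\|u\|_*=1$ and
\[
\sum_\alpha\big(\|\nabla u_\alpha\|^2-\mu\|u_\alpha\|_*^2\big)\le\liminf_{k\to\infty}L^\eps[w_k].
\]
\end{lem}

\begin{proof}
Let $\psi_k$ be normalized eigenfunctions, with bounded eigenvalues, of the operators defined by the forms $Q^\eps$ on $\DD$. By \eqref{angular} and Lemma \ref{local}\,\textbf{(i)}, a subsequence of $\psi_k=\sum_i\chi_i^2\psi_k$ converges. The components of the limit lie in $H^1(X_\alpha)$ and are supported in $\overline\Omega$. By Lemma \ref{local}\,\textbf{(ii)} the limit is an eigenfunction of the direct sum of the Dirichlet Laplacians on the annuli $\Omega\cap X_\alpha$. Now Lemma \ref{A2} and \eqref{J} give the assertion.
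\end{proof}

In dimension $d$ the Dirichlet problem $-\Delta v-\mu|\xi|^{-2}v=\lambda|\xi|^{-2}v$ on the annulus $e^{-1}<|\xi|<e$ has the eigenvalues
\begin{equation}\label{free}
\lambda=\Big(l+\frac d2-1\Big)^2+\mu(i^2-1),\qquad l=0,1,\dots,\quad i=1,2,\dots
\end{equation}
For $d\ge3$ they are at least $\frac14$. For even $d$ they are at least $1$, with the single exception $d=2$, $l=0$, $i=1$. In that case $\lambda=0$, and the eigenfunction is $\theta(\ln|\xi|)$.

\subsection*{Proof of Theorem \ref{plane}}
By Theorem \ref{limit}\,\textbf{(i)}, for each fixed $M$ we have $\|\phi\|_{B(R)\setminus B(R/M)}=o(1)\|\phi\|_{B(R)}$ uniformly in $\phi\in\W[C]$. Thus $\limsup_{R\to\infty}\beta(R)\le M^{-2}$ for every $M$, and $\gamma(t)\to0$.

From now on $C$ is the whole system and $E=\Sigma$. We construct approximations to the eigenfunctions with $\lambda=0$ in \eqref{free}. Choose $0<\kappa<(5e)^{-1}$ so small that the sets $\{x\in\overline\Omega:|q|\le5\kappa\}$, formed for the two-cluster partitions $Z$, are $Z$-separated and pairwise disjoint. For $Z=\{A,A'\}$ with $E(Z)=\Sigma$ and $\phi\in\W[A]\otimes\W[A']$ put
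\begin{equation}\label{mode}
\zeta=\theta_0(x)\Phi(q),\qquad\Phi(q)=\chi_0(q_A/\kappa)\,\chi_0(q_{A'}/\kappa)\,(U_\eps\phi)(q).
\end{equation}
Let $\EE^\eps$ be the span of all these functions. It is $G[C]$-invariant, and its dimension is bounded. For fixed $q$ in the support of $\Phi$ and any function $f$ supported in $[-1,1]$ we have
\begin{equation}\label{fibre}
\int_{\R^2}f(\ln|x|)\,|x|^{-2}\,\mathrm d\xi=2\pi\int_\R f(t)\,\mathrm dt.
\end{equation}
In particular $\|\zeta\|_*^2=2\pi\|\Phi\|^2$.

\begin{lem}\label{window}
There are constants $j_1$ and $K_1$ such that for all large $j$, with $\eps=e^{-j}$ and $\gamma_j=\gamma(j-j_1)$, and for all $w\in\DD$,
\[
L^\eps[w]\ge\tfrac14\inf_{\zeta\in\EE^\eps}\|w-\zeta\|_*^2-K_1\gamma_j^2\|w\|_*^2.
\]
\end{lem}

\begin{proof}
Write $w=\zeta+w'$, where $\zeta\in\EE^\eps$ and $w'$ is orthogonal to $\EE^\eps$ with respect to $\langle\cdot,\cdot\rangle_*$. By invariance both parts belong to $\DD$.

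\emph{Step 1.} We claim that for small $\eps$ every such $w'$ satisfies
\begin{equation}\label{gap}
L^\eps[w']\ge\tfrac12\|w'\|_*^2.
\end{equation}
Otherwise Lemma \ref{annulus} gives a sequence of such functions converging to some $u$ with $\|u\|_*=1$ and $\|\nabla u\|^2-\mu\le\frac12$. For a channel $\alpha$ with two clusters, $\theta_0\Phi^\eps_\alpha$ differs by $o(1)$ from an element of $\EE^\eps$, by \eqref{cut}. Hence $u_\alpha$ is orthogonal to $\theta(\ln|\xi|)$ with respect to $\langle\cdot,\cdot\rangle_*$. Then \eqref{free} gives $\|\nabla u\|^2-\mu\ge1$, a contradiction.

\emph{Step 2.} Let $\zeta_Z=\theta_0\Phi$ be the part of $\zeta$ which belongs to $Z=\{A,A'\}$. We choose $j_1$ so large that $e^{-j_1}\le\kappa$ and that the error in \eqref{sep} is $O(\gamma_j^2)$ on the sets above. The definition of $\beta$ is an inequality between quadratic forms on $\W[A]$, so it carries over to the tensor product. Using it together with \eqref{conc} we find
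\[
\int_{|q_A|,|q_{A'}|<2\kappa}|q|^2|U_\eps\phi|^2\,\mathrm dq\le K\gamma_j^2\|\Phi\|^2.
\]
The gradient with respect to $q$ of the factor which multiplies $U_\eps\phi$ in $\zeta_Z$ is bounded by $K|q|$. As $U_\eps\phi$ solves the homogeneous equations in $q_A$ and $q_{A'}$, formula \eqref{ims} gives
\begin{equation}\label{resid}
h_A^\eps[\zeta_Z]+h_{A'}^\eps[\zeta_Z]+\||q|\Phi\|^2\le K\gamma_j^2\|\Phi\|^2.
\end{equation}
Inside $\Omega$ we also have
\begin{equation}\label{xi}
-\Delta_\xi\theta_0-\mu|x|^{-2}\theta_0=O(|q|^2).
\end{equation}
The functions $\zeta_Z$ have disjoint supports. Integrating by parts in $\xi$ and using \eqref{sep}, \eqref{resid} and \eqref{xi}, we obtain
\begin{equation}\label{diag}
L^\eps[\zeta]\ge-K\gamma_j^2\|\zeta\|_*^2.
\end{equation}

\emph{Step 3.} For each two-cluster partition let $\chi_Z$ be the same smooth function of $|q|$, equal to one for $|q|\le4\kappa$ and to zero for $|q|\ge5\kappa$, and such that $(1-\chi_Z^2)^{1/2}$ is Lipschitz. The function $(1-\sum_Z\chi_Z^2)^{1/2}$ on $\Omega$ is $G[C]$-invariant. So \eqref{ims}, \eqref{sep}, the bound $Q^\eps\ge-K$ on $\DD$ and \eqref{gap} imply
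\[
Q_Z^\eps[\chi_Zw']\le Q^\eps[w']+K\|w'\|^2\le KL^\eps[w'].
\]
By \eqref{sep}, \eqref{resid} and \eqref{xi},
\[
L^\eps(\zeta_Z,w')=h_A^\eps(\zeta_Z,\chi_Zw')+h_{A'}^\eps(\zeta_Z,\chi_Zw')+O(\gamma_j)\|\Phi\|\|w'\|.
\]
We apply the Cauchy--Schwarz inequality to the first two terms and sum over $Z$. This gives
\[
|L^\eps(\zeta,w')|\le K\gamma_j\|\zeta\|_*L^\eps[w']^{1/2}.
\]
With \eqref{diag} it follows that $L^\eps[w]\ge\frac12L^\eps[w']-K\gamma_j^2\|\zeta\|_*^2$. Now \eqref{gap} proves the lemma.
\end{proof}

Let $\psi\in\HH\cap H^1$ and $\EE_j=U_\eps^{-1}\EE^\eps$ with $\eps=e^{-j}$. Put
\[
a_j=\|\theta_j\psi\|_*,\qquad d_j=\inf_{\zeta\in\EE_j}\|\theta_j\psi-\zeta\|_*.
\]
For large $j$, Lemma \ref{window} states that
\begin{equation}\label{disc}
L[\theta_j\psi]\ge\tfrac14d_j^2-K_1\gamma_j^2a_j^2.
\end{equation}
The numbers $d_j$ control the increments of $a_j$. Indeed, $\int\theta^2\,\mathrm dt=1$ and $\int\theta(t)^2\theta(t\pm1)^2\,\mathrm dt=\frac18$. So \eqref{fibre} shows that $\|\theta_{j\pm1}\zeta\|_*=8^{-1/2}\|\zeta\|_*$ for all $\zeta\in\EE_j$. Hence $\|\theta_{j+1}\theta_j\psi\|_*$ differs from $8^{-1/2}a_j$ by at most $2d_j$, and from $8^{-1/2}a_{j+1}$ by at most $2d_{j+1}$. Therefore
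\begin{equation}\label{incr}
|a_{j+1}-a_j|\le6(d_j+d_{j+1}).
\end{equation}

Choose $c_0>0$ with $676K_1c_0^2\le\frac14$. Then choose $j_0\geq j_1$ so large that \eqref{disc}, $\gamma_j\le c_0/2$ and $K_1\gamma_j^2\le1$ hold for $j>j_0$. Let $J=\lceil1+\frac12|\ln z|\rceil$. For $j>\max\{j_0,J\}$ we have $z|x|^2\ge1$ on the support of $\theta_j$, so that
\begin{equation}\label{far}
L[\theta_j\psi]+z\|\theta_j\psi\|^2\ge0.
\end{equation}
Divide the integers $j_0<j\le J$ successively into maximal intervals $I$ with $\sum_{j\in I}\gamma_j\le c_0$. For all but the last interval this sum exceeds $c_0/2$. So the number of intervals is at most $1+2c_0^{-1}\sum_{j_0<j\le J}\gamma_j$.

Let $i$ be the first element of an interval $I$. We require that $\theta_i\psi$ be orthogonal to $\EE_i$ with respect to $\langle\cdot,\cdot\rangle_*$, which amounts to a bounded number of linear conditions. Then $a_i=d_i$, and \eqref{incr} gives $a_j\le13\sum_{l=i}^jd_l$ for $j\in I$. Since $\gamma_j$ is non-increasing, $\gamma_j\le c_0/(j-i+1)$. The discrete Hardy inequality yields
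\[
\sum_{j\in I}\gamma_j^2a_j^2\le169c_0^2\sum_{j\in I}\Big(\frac1{j-i+1}\sum_{l=i}^jd_l\Big)^2\le676c_0^2\sum_{j\in I}d_j^2.
\]
By \eqref{disc} we get $\sum_{j\in I}L[\theta_j\psi]\ge0$. Together with \eqref{radial} and \eqref{far} this shows that $Q[\psi]+z\|\psi\|^2\ge0$ on a subspace of codimension at most $K(1+\sum_{j_0<j\le J}\gamma_j)$. The min-max principle gives \eqref{main}.\qed

\section{Systems of particles in dimension three}

\begin{thm}\label{space}
Consider a system of $N$ particles in dimension $n=3$ as in Section 2. Let $2\le k\le N$ and assume that no cluster with fewer than $k$ particles is resonant. Then
\[
\nu(z)\le K\big(1+|\ln z|\big)^{N-k}\qquad\text{for }0<z<1.
\]
\end{thm}

\begin{rem}
\begin{enumerate}
\item[\textbf{(i)}] For $k=N$ the theorem says that the discrete spectrum is finite if no proper subsystem is resonant. In contrast to \cite{Gr1,BBV1}, threshold eigenfunctions may occur in any number of nested or overlapping subsystems, and $\Sigma$ may be negative. Unlike \cite{BBV1}, we do not admit long-range repulsive potentials.
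\item[\textbf{(ii)}] For $k=2$ the assumption is void, so that $\nu(z)=O(|\ln z|^{N-2})$ for every short-range system. For $N=3$ this is sharp by \eqref{law}. We do not know whether the exponent can be replaced by $1$ for all $N$.
\end{enumerate}
\end{rem}

\begin{proof}
Let $|C|\ge2$, $E\in\{E[C],\Sigma[C]\}$ and $\Lambda\ge0$. Let $p_C(j,\Lambda)$ be the largest dimension of a subspace of $\DD$ on which $L^\eps[w]<\Lambda\|w\|_*^2$ for $w\ne0$, where $\eps=e^{-j}$. For any cluster let $n_C(\eps,\Lambda)$ be the number of eigenvalues of $T^\eps_C$ on $\HH[C]$ below $\Lambda$.

If $|C|\le k$, all proper subclusters of $C$ are regular. Lemma \ref{annulus} and \eqref{free} then give
\begin{equation}\label{hardy}
p_C(j,\tfrac18)=0\qquad\text{for large }j.
\end{equation}
We prove by induction on $|C|$ that, for large $j$ and small $\eps$, and with constants depending on $\Lambda$,
\begin{equation}\label{ind}
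p_C(j,\Lambda)\le Kj^{(|C|-k-1)_+},\qquad n_C(\eps,\Lambda)\le K|\ln\eps|^{(|C|-k)_+}.
\end{equation}
For $|C|=1$ only the second estimate is meaningful, and it is trivial.

By \eqref{angular} there is $\Lambda'$ such that
\[
L^\eps[w]-\Lambda\|w\|_*^2\ge\sum_i\big(T_{Z_i}^\eps[\chi_iw]-\Lambda'\|\chi_iw\|^2\big),\qquad w\in\DD.
\]
By \eqref{TZ}, the operator $T^\eps_Z$ has at most $K\prod_{A\in Z}n_A(\eps,\Lambda')$ eigenvalues below $\Lambda'$. For $|Z|\ge2$ we have $\sum_{A\in Z}(|A|-k)_+\le(|C|-k-1)_+$. The induction hypothesis thus gives the first estimate in \eqref{ind}.

The number $n_C(\eps,\Lambda)$ counts the negative eigenvalues of $H[C]-E[C]+\eps^4|x|^2-\Lambda\eps^2$. We apply \eqref{radial} with $E=E[C]$. The inner term contributes a bounded number. On the support of $\theta_j$ we have, with $y=\eps e^j$,
\[
\eps^4|x|^2-\Lambda\eps^2\ge\big(e^{-4}y^4-\Lambda e^2y^2\big)|x|^{-2}.
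\]
Since $L[\theta_j\psi]\ge-K\|\theta_j\psi\|_*^2$, the terms with $y\ge y_1$ are non-negative if $y_1$ is large. A term with $\Lambda e^2y^2\le\frac18$ contributes at most $p_C(j,\frac18)$. There remains a bounded number of terms, each of which contributes at most $p_C(j,\Lambda e^2y_1^2)$. Hence
\[
n_C(\eps,\Lambda)\le K|\ln\eps|^{(|C|-k-1)_+}+\sum_{j_0<j\le|\ln\eps|+K}p_C(j,\tfrac18).
\]
For $|C|\le k$ the sum is bounded by \eqref{hardy}. For $|C|>k$ it is $O(|\ln\eps|^{|C|-k})$. This proves \eqref{ind}.

Finally let $C$ be the whole system and $E=\Sigma$. As in \eqref{far}, the terms of \eqref{radial} with $j>\frac12|\ln z|+K$ become non-negative after adding $z\|\theta_j\psi\|^2$. Therefore
\[
\nu(z)\le K+\sum_{j_0<j\le\frac12|\ln z|+K}p_C(j,0).
\]
The theorem follows from \eqref{hardy} if $k=N$, and from \eqref{ind} if $k<N$.
\end{proof}

\appendix
\section{}

\begin{lem}\label{A1}
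Let $n\in\{2,3\}$, let $d$ be a positive multiple of $n$, and let $u$ be harmonic on $\R^d\setminus\{0\}$. Then $u=0$ in each of the following cases.
\begin{enumerate}
\item[\textbf{(i)}] $\|u\|_{D(R)}\le KR^\delta$ for all $R>0$, where $\delta=(n-1)/2$.
\item[\textbf{(ii)}] $n=2$, $u\in L^2(B(1))$ and $\|u\|_{D(R)}\le KR^{1/2}$ for $R\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
The assumptions pass to each component of $u$ in the expansion in spherical harmonics. The radial part of a component of degree $l$ is a combination of $r^l$ and $r^{2-d-l}$, or of $1$ and $\ln r$ if $d=2$ and $l=0$. The norms of these terms on $D(R)$ are of order $R^a$ with
\[
a=\frac d2+l\qquad\text{or}\qquad a=2-\frac d2-l,
\]
with an additional factor $|\ln R|$ for the logarithm. For $n=2$ all these exponents are integers, and for $n=3$ none of them lies in $(\frac12,\frac32)$. So $a\neq\delta$. The bound at infinity excludes all terms with $a>\delta$. In case \textbf{(i)} the bound at the origin excludes those with $a<\delta$. In case \textbf{(ii)} the remaining terms have $a\le0$ and are not square-integrable at the origin.
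\end{proof}

\begin{lem}\label{A2}
Let $T^\eps\ge-K$ be self-adjoint operators with compact resolvents on closed subspaces of $L^2(X_0[C])$. Let $T$ be self-adjoint with compact resolvent on a closed subspace of $\bigoplus_\alpha L^2(X_\alpha)$. Suppose that the $T^\eps$ have orthonormal eigenbases with the following property: every sequence of basis vectors with $\eps_k\to0$ and bounded eigenvalues has a subsequence which converges to an eigenvector of $T$ with the limiting eigenvalue.

Then every sequence $\psi_k$ with $\eps_k\to0$ and bounded $\|\psi_k\|$ and $T^{\eps_k}[\psi_k]$ has a subsequence converging to some $u$ in the form domain of $T$, and $T[u]\le\liminf T^{\eps_k}[\psi_k]$.
\end{lem}

\begin{proof}
After adding a constant we may assume $T^\eps\ge1$, and after passing to a subsequence that $T^{\eps_k}[\psi_k]$ tends to its lower limit. Expand $\psi_k=\sum_ic_{k,i}e_{k,i}$ in the eigenbasis, with eigenvalues $\lambda_{k,1}\le\lambda_{k,2}\le\dots$ Along a diagonal subsequence $c_{k,i}\to c_i$ and $\lambda_{k,i}\to\lambda_i\in[1,\infty]$, and $e_{k,i}$ converges to an eigenvector $e_i$ of $T$ whenever $\lambda_i<\infty$. By \eqref{J} the $e_i$ are orthonormal. Hence $\lambda_i\to\infty$ as $i\to\infty$. Since
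\[
\sum_{i\ge M}|c_{k,i}|^2\le K/\lambda_{k,M},
\]
the sequence $\psi_k$ converges to $u=\sum_{\lambda_i<\infty}c_ie_i$. Fatou's lemma gives the inequality.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ag} S.~Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Princeton University Press, 1982.
\bibitem{AG} R.~D.~Amado and F.~C.~Greenwood, There is no Efimov effect for four or more particles, \emph{Phys. Rev. D} 7 (1973), 2517--2519.
\bibitem{BBV1} S.~Barth, A.~Bitter and S.~Vugalter, Decay properties of zero-energy resonances of multi-particle Schr\"odinger operators and why the Efimov effect does not exist for systems of $N\ge4$ particles, arXiv:1910.04139.
\bibitem{BBV2} S.~Barth, A.~Bitter and S.~Vugalter, The absence of the Efimov effect in systems of one- and two-dimensional particles, arXiv:2010.08452.
\bibitem{BT} L.~W.~Bruch and J.~A.~Tjon, Binding of three identical bosons in two dimensions, \emph{Phys. Rev. A} 19 (1979), 425--432.
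\bibitem{Ca} F.~Calogero, Upper and lower limits for the number of bound states in a given central potential, \emph{Comm. Math. Phys.} 1 (1965), 80--88.
\bibitem{Ef} V.~Efimov, Energy levels arising from resonant two-body forces in a three-body system, \emph{Phys. Lett. B} 33 (1970), 563--564.
\bibitem{Gr1} D.~K.~Gridnev, Why there is no Efimov effect for four bosons and related results on the finiteness of the discrete spectrum, \emph{J. Math. Phys.} 54 (2013), 042105.
\bibitem{Gr2} D.~K.~Gridnev, Three resonating fermions in flatland: proof of the super Efimov effect and the exact discrete spectrum asymptotics, \emph{J. Phys. A} 47 (2014), 505204.
\bibitem{HS} W.~Hunziker and I.~M.~Sigal, The quantum $N$-body problem, \emph{J. Math. Phys.} 41 (2000), 3448--3510.
\bibitem{KS} K.~Kuwae and T.~Shioya, Convergence of spectral structures: a functional analytic theory and its applications to spectral geometry, \emph{Comm. Anal. Geom.} 11 (2003), 599--673.
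\bibitem{LM} R.~B.~Lockhart and R.~C.~McOwen, Elliptic differential operators on noncompact manifolds, \emph{Ann. Scuola Norm. Sup. Pisa} 12 (1985), 409--447.
\bibitem{NFJG} E.~Nielsen, D.~V.~Fedorov, A.~S.~Jensen and E.~Garrido, The three-body problem with short-range interactions, \emph{Phys. Rep.} 347 (2001), 373--459.
\bibitem{Ni} Y.~Nishida, Semisuper Efimov effect of two-dimensional bosons at a three-body resonance, \emph{Phys. Rev. Lett.} 118 (2017), 230601.
\bibitem{NMS} Y.~Nishida, S.~Moroz and D.~T.~Son, Super Efimov effect of resonantly interacting fermions in two dimensions, \emph{Phys. Rev. Lett.} 110 (2013), 235301.
\bibitem{PR} F.~Pacard and T.~Rivi\`ere, \emph{Linear and nonlinear aspects of vortices}, Birkh\"auser, 2000.
\bibitem{RS} J.~Rau and M.~R.~Schulz, On the Efimov effect for four particles in dimension two, arXiv:2602.05942.
\bibitem{So} A.~V.~Sobolev, The Efimov effect. Discrete spectrum asymptotics, \emph{Comm. Math. Phys.} 156 (1993), 101--126.
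\bibitem{VZ} S.~A.~Vugalter and G.~M.~Zhislin, The symmetry and Efimov's effect in systems of three-quantum particles, \emph{Comm. Math. Phys.} 87 (1982), 89--103.
\bibitem{Ya} D.~R.~Yafaev, On the theory of the discrete spectrum of the three-particle Schr\"odinger operator, \emph{Math. USSR-Sb.} 23 (1974), 535--559.
\end{thebibliography}
\end{document}
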